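\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\newtheorem*{thm*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\D}{D}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathscr D}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cHom}{\mathscr H\mkern-4mu\mathit{om}}
\newcommand{\qc}[1]{\Omega_{#1}\textup{--qcoh}}
\newcommand{\coh}[1]{\Omega_{#1}\textup{--coh}}
\newcommand{\Dmod}[1]{\DD_{#1}\textup{--qcoh}}
\newcommand{\Dcoh}[1]{\DD_{#1}\textup{--coh}}

\begin{document}
\title[Comparison of functors on $\Omega$-modules and D-modules]{A short proof of the comparison theorem for DG-modules over de Rham DG-algebra}
\author{Claude}
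\date{Autonomous unpublished manuscript}

\begin{abstract}
Rybakov showed that the Positselski equivalence between $\DD$-modules and DG-modules over the de Rham algebra respects tensor product, direct image, extraordinary inverse image and duality. We give a short proof of this theorem. Direct image and duality are treated by one device: we tensor an injective resolution with the locally free sheaf $\DD\otimes\omega^{-1}$. We also correct the shift in the definition of the tensor product.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$ of characteristic zero and a smooth quasi-projective variety $X$ over $k$. The de Rham complex of a $\DD_X$-module is a DG-module over $\Omega_X=\Omega^\bullet_{X/k}$. By a theorem of Positselski~\cite{P}, this construction identifies the unbounded derived category of quasi-coherent $\DD_X$-modules with the coderived category of quasi-coherent DG-modules. Rybakov~\cite{R} introduced tensor product, direct image, extraordinary inverse image and duality on the coderived side, and matched them with the operations on $\DD$-modules. We reprove his theorem in section~\ref{comparison}, for arbitrary morphisms and unbounded complexes. The only results on coderived categories that we quote are those needed to state it.

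The difficulty lies in direct image and duality. In~\cite{R} the direct image is handled in two ways. One uses adjunctions, and rests on a Kashiwara theorem and a trace map for $\Omega$-modules. The other uses \v Cech resolutions, a bimodule resolution of the de Rham algebra and a comparison of differentials. Duality requires perfect resolutions, thick modules, an explicit morphism and a d\'evissage. None of this is needed here. On the $\DD$-module side both operations are defined through the sheaf $E=\DD\otimes\omega^{-1}$, which is locally free over $\OO$. Locally, tensoring with $E$ just takes a direct sum of copies of a graded module. So it preserves injective resolutions, and it commutes with the sheaf direct image and with $\cHom$ from a coherent module. The formula for direct image follows at once. Applied to the identity morphism, it shows that $-\otimes E$ inverts the Positselski equivalence. The formula for duality then says only that this equivalence is fully faithful on small open sets.

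Tensor product and inverse image are treated as in~\cite{R}. The functor $-\otimes\DD$ on differential complexes, and the use of the projection formula to compare direct images, go back to Saito~\cite{Sa}; see also~\cite[1.3.2]{DMSS} and~\cite[3.5]{CF}. For $\Omega$-modules see~\cite{Ka}, \cite[7.2]{BD} and the recent account~\cite[Appendix~E]{CZ}. Our argument for direct image is a version of Saito's idea for left modules and coderived categories. What we add is that the same step gives duality, and no dual has to be computed on either side.

\section{Coderived categories and derived functors}
\subsection{Modules over $\Omega_X$.}\label{modules}
All varieties are smooth, connected and quasi-projective over $k$. Throughout, $f:X\to Y$ is a morphism, $n=\dim X$, $m=\dim Y$ and $\omega_X=\Omega^n_X$. We write $f_\bullet$ and $f^\bullet$ for the direct and inverse image of sheaves, and $f^*$ for the inverse image of $\OO$-modules. An unadorned $\otimes$ is taken over $\OO$.

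An \emph{$\Omega_X$-module} is a sheaf $K$ of DG-modules over $\Omega_X$ which is quasi-coherent over $\OO_X$. It is \emph{coherent}, \emph{flat} or \emph{injective} if the underlying quasi-coherent graded module $K^\gr$ over $\Omega_X^\gr$ is so. Consider the total objects of short exact sequences of $\Omega_X$-modules. The smallest triangulated subcategory of the homotopy category that contains them and is closed under direct sums consists of the \emph{coacyclic} modules. The quotient by it is the \emph{coderived category} $\D^\co(\qc X)$. It is immediate from this definition that coacyclic modules are acyclic as complexes of sheaves. They are also preserved by every exact DG-functor that commutes with direct sums, such as restriction to an open set. The coherent modules form a full subcategory of $\D^\co(\qc X)$, which is the absolute derived category $\D^\abs(\coh X)$ by~\cite[3.11]{P}.

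\subsection{Functors on $\Omega$-modules.}\label{omega_functors}
The definitions rest on two general facts (\cite[3.5, 3.7]{P}, \cite[1.7]{EP}). First, every $\Omega_X$-module has an \emph{injective resolution}, that is, a closed morphism with coacyclic cone to an injective module. Moreover, for injective $I$ and any $K$,
\begin{equation}\label{hom_inj}
\Hom_{\D^\co(\qc X)}(K,I[i])=H^i\Hom_{\Omega_X}(K,I).
\end{equation}
Second, $\D^\co(\qc X)$ is equivalent to the absolute derived category of flat $\Omega_X$-modules. The four functors of~\cite{R} are given on such representatives by
\begin{align*}
F\otimes^D_{\Omega_X}K&=F\otimes_{\Omega_X}K[-n], && F\text{ flat on }X;\\
f_*I&=f_\bullet I, && I\text{ injective on }X;\\
f^!F&=f^+F[2n-2m], && F\text{ flat on }Y;\\
\D_X(P)&=\cHom_{\Omega_X}(P,J), && P\text{ coherent on }X.
\end{align*}
Here $f^+F=\Omega_X\otimes_{f^\bullet\Omega_Y}f^\bullet F$, and $J$ is an injective resolution of $\Omega_X[2n]$. In the first line \cite[4.1.2]{R} has the shift $[2n]$. It has to be $[-n]$, as the remark at the end of the paper shows.

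\subsection{Functors on $\DD$-modules.}\label{d_functors}
Unless stated otherwise, $\DD_X$-modules are left and quasi-coherent. The sheaf
$$E_X=\DD_X\otimes\omega_X^{-1}$$
has two commuting left actions of $\DD_X$. We regard it as a $\DD_X$-module through left multiplication; as such it is locally free over $\OO_X$. The other action comes from right multiplication by side changing, and we call it the \emph{outer} action. The transfer bimodule is $\DD_{Y\leftarrow X}=\omega_X\otimes f^*E_Y$, on which $f^\bullet\DD_Y$ acts through the outer action. Besides $\otimes^L_{\OO_X}$, we have the usual functors~\cite{HTT}:
\begin{gather*}
f_\star M=Rf_\bullet\bigl((\omega_X\otimes f^*E_Y)\otimes^L_{\DD_X}M\bigr),\qquad
f^\dagger N=Lf^*N[n-m],\\
\D'_X(M)=R\cHom_{\DD_X}(M,E_X[n]).
\end{gather*}
The last one is defined on $\D^b(\Dcoh X)$, and $\DD_X$ acts on it through the outer action. Recall that $(\mathrm{id}_X)_\star\cong\Id$, because transposition of operators identifies $\DD_{X\leftarrow X}$ with $\DD_X$.

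Unbounded complexes are handled in the standard way~\cite[I.4.6, I.5.3]{Ha}. The flat dimensions of $\DD_X$-modules are bounded, and $f_\bullet$ has finite cohomological dimension. Hence every complex has a resolution by a complex of flat modules, any complex of flat modules computes $\otimes^L$ and $Lf^*$, and any complex of $f_\bullet$-acyclic sheaves computes $Rf_\bullet$. The formulas for $f_\star$ and $\D'_X$ are read in the derived category of all sheaves of $\DD$-modules. We denote it by $\D(\DD_X)$; it contains $\D(\Dmod X)$ as a full subcategory.\footnote{For $\OO_X$-modules this is~\cite[Corollary 5.5]{BN}. By adjunction, the two categories then have the same morphisms out of $\DD_X\otimes V$, for any complex $V$ of quasi-coherent $\OO_X$-modules. Every complex of $\DD_X$-modules has a finite Spencer resolution by complexes of this form.}

\subsection{The equivalence of Positselski.}\label{pos}
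For a complex $M$ of $\DD_X$-modules, let $\Omega_X\otimes M$ be its total de Rham complex, and put $\DR_X(M)=(\Omega_X\otimes M)[n]$.

\begin{thm*}[{\cite[B.2, B.5]{P}}]
The DG-functor $\DR_X$ induces equivalences
$$\D(\Dmod X)\to\D^\co(\qc X),\qquad \D^b(\Dcoh X)\to\D^\abs(\coh X).$$
\end{thm*}

In~\cite{P} the theorem is stated for right modules. The form above, which is the one used in~\cite{R}, is obtained by the side change $M\mapsto\omega_X\otimes M$.

\section{Twisting by a $\DD$-module}\label{twist}
\subsection{The twist.}\label{taut}
For an $\Omega_X$-module $K$ and a complex $L$ of $\DD_X$-modules, put
$$K\otimes L=K\otimes_{\Omega_X}(\Omega_X\otimes L).$$
This is an $\Omega_X$-module with underlying graded module $K^\gr\otimes L$.

\begin{lemma*}
For complexes $M$, $L$ of $\DD_X$-modules and a complex $N$ of $\DD_Y$-modules, there are natural isomorphisms of $\Omega_X$-modules
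$$(\Omega_X\otimes M)\otimes L\cong\Omega_X\otimes(M\otimes L),\qquad
f^+(\Omega_Y\otimes N)\cong\Omega_X\otimes f^*N.$$
\end{lemma*}
\begin{proof}
It suffices to treat modules and then pass to total complexes. The graded modules agree, and by the Leibniz rule a differential is determined by its values on generators. On the left hand sides these values are $d(x\otimes y)=\nabla x\otimes y+x\otimes\nabla y$ and $d(f^*z)=f^*(\nabla z)$. The same formulas define the connections on $M\otimes L$ and $f^*N$.
\end{proof}

If $L$ is a single module, free over $\OO$ on an open set $U$, then on $U$ the graded module $(K\otimes L)^\gr$ is a direct sum of copies of $K^\gr$. This gives the next two lemmas.

\begin{lemma}\label{pull_out}
Let $K$ and $P$ be $\Omega_X$-modules, with $P$ coherent. Let $N$ be a $\DD_Y$-module and $L$ a $\DD_X$-module, both locally free over $\OO$, of any rank. There are natural closed isomorphisms
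$$(f_\bullet K)\otimes N\cong f_\bullet(K\otimes f^*N),\qquad
\cHom_{\Omega_X}(P,K)\otimes L\cong\cHom_{\Omega_X}(P,K\otimes L).$$
\end{lemma}
\begin{proof}
Take $F=\Omega_Y\otimes N$ and $F'=\Omega_X\otimes L$ in the canonical closed morphisms
\begin{gather*}
f_\bullet K\otimes_{\Omega_Y}F\to f_\bullet(K\otimes_{\Omega_X}f^+F),\\
\cHom_{\Omega_X}(P,K)\otimes_{\Omega_X}F'\to\cHom_{\Omega_X}(P,K\otimes_{\Omega_X}F').
\end{gather*}
Here $f^+F\cong\Omega_X\otimes f^*N$ by Lemma~\ref{taut}. Bijectivity can be checked locally, on $Y$ and on $X$ respectively, and on graded modules. There it says that $f_\bullet$ and $\cHom_{\Omega_X}(P,-)$ commute with direct sums. This holds because $X$ is Noetherian and $P$ is coherent.
\end{proof}

\begin{lemma}\label{inj}
Let $K\to I$ be an injective resolution on $X$, and let $L$ be a $\DD_X$-module which is free over $\OO$ on an open set $U$. Then $(K\otimes L)_{|U}\to(I\otimes L)_{|U}$ is an injective resolution, and the components of $(I\otimes L)_{|U}$ are flabby.
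\end{lemma}
\begin{proof}
The cone is coacyclic, since $(-\otimes L)_{|U}$ is exact and commutes with direct sums. On a Noetherian scheme every quasi-coherent sheaf embeds in a quasi-coherent injective $\OO$-module, and injective $\OO$-modules are stable under direct sums and restriction to open sets~\cite[II.7]{Ha}. Embed $I^\gr$, degree by degree, in such a graded $\OO_X$-module $G$. By adjunction $I^\gr$ is a submodule of $\cHom_{\OO_X}(\Omega_X^\gr,G)$, hence a direct summand. So $(I\otimes L)^\gr_{|U}$ is a direct summand of $\cHom_{\OO_U}(\Omega_U^\gr,G')$, where $G'$ is a direct sum of copies of $G_{|U}$. As $G'$ is injective over $\OO_U$, this module is injective over $\Omega_U^\gr$ and has flabby components.
\end{proof}

The last lemma is a standard fact on $\DD$-modules, which we need at the level of complexes.

\begin{lemma}\label{de_rham}
Let $M$ be a complex of flat $\DD_X$-modules, and let $L$ be a $\DD_X$-module which is flat over $\OO_X$. There is a natural quasi-isomorphism of complexes of sheaves
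$$\DR_X(M)\otimes L\to(\omega_X\otimes L)\otimes_{\DD_X}M.$$
\end{lemma}
\begin{proof}
For any sheaf $R$ of right $\DD_X$-modules,
$$R\otimes_{\DD_X}(L\otimes M)=(R\otimes L)\otimes_{\DD_X}M.$$
Indeed, both sides are the quotient of $R\otimes L\otimes M$ by the relations $r\theta\otimes y\otimes x=r\otimes\theta y\otimes x+r\otimes y\otimes\theta x$, where $\theta$ is a vector field. The right hand side is exact in $R$, so the terms of $L\otimes M$ are flat over $\DD_X$. Now tensor the finite resolution $\DR_X(\DD_X)\to\omega_X$ of right $\DD_X$-modules~\cite[1.5.27]{HTT} with $L\otimes M$ over $\DD_X$. The result is a quasi-isomorphism from $\DR_X(L\otimes M)$ to $(\omega_X\otimes L)\otimes_{\DD_X}M$, and its source is $\DR_X(M)\otimes L$ by Lemma~\ref{taut}.
\end{proof}

\section{Comparison of $\Omega$-modules and $\DD$-modules}\label{comparison}
\subsection{The twist by $E_X$.}
The outer actions on $E_X$ and on $f^*E_Y$ are by local $\DD_X$-linear endomorphisms. The morphisms of section~\ref{twist} are natural in the twisting module and compatible with restriction to open sets, so they commute with the outer actions. In particular, $K\otimes E_X$ is a complex of quasi-coherent $\DD_X$-modules under the outer action. If $K$ is coacyclic, then $K\otimes E_X$ is acyclic by~\ref{modules}. We obtain a functor
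$$\Psi_X:\D^\co(\qc X)\to\D(\Dmod X),\qquad\Psi_X(K)=K\otimes E_X.$$

\subsection{The comparison theorem.}
\begin{thm*}[Rybakov~{\cite[9.3]{R}}]
Let $f:X\to Y$ be a morphism of smooth quasi-projective varieties over $k$. There are isomorphisms, natural in $M,M'\in\D(\Dmod X)$ and $N\in\D(\Dmod Y)$:
\begin{enumerate}
\item $\DR_X(M)\otimes^D_{\Omega_X}\DR_X(M')\cong\DR_X(M\otimes^L_{\OO_X}M')$;
\item $f_*\DR_X(M)\cong\DR_Y(f_\star M)$;
\item $f^!\DR_Y(N)\cong\DR_X(f^\dagger N)$;
\item $\D_X(\DR_X(M))\cong\DR_X(\D'_X(M))$, if $M\in\D^b(\Dcoh X)$.
\end{enumerate}
\end{thm*}
\begin{proof}
All the maps below are natural in the chosen resolutions, so they define morphisms of derived functors.

\smallskip
\emph{Parts} (1) \emph{and} (3). Take $M$ and $N$ to be complexes of flat modules. Then $\DR_X(M)$ and $\DR_Y(N)$ are flat, and Lemma~\ref{taut} gives
\begin{gather*}
\DR_X(M)\otimes_{\Omega_X}\DR_X(M')[-n]\cong\DR_X(M\otimes M'),\\
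f^+\DR_Y(N)[2n-2m]\cong\DR_X(f^*N[n-m]).
\end{gather*}

\smallskip
\emph{Part} (2). Take $M$ to be a complex of flat modules. Let $\DR_X(M)\to I$ be an injective resolution, and put $L=f^*E_Y$. Cover $Y$ by open sets on which $E_Y$ is free, and apply Lemma~\ref{inj} to their preimages. It shows that $\DR_X(M)\otimes L\to I\otimes L$ is a quasi-isomorphism to a complex of $f_\bullet$-acyclic sheaves. Together with Lemmas~\ref{pull_out} and~\ref{de_rham}, this gives isomorphisms in $\D(\DD_Y)$:
$$(f_\bullet I)\otimes E_Y\cong f_\bullet(I\otimes L)\cong Rf_\bullet(\DR_X(M)\otimes L)\cong Rf_\bullet\bigl((\omega_X\otimes L)\otimes_{\DD_X}M\bigr).$$
In other words,
\begin{equation}\label{direct}
\Psi_Y\circ f_*\circ\DR_X\cong f_\star.
\end{equation}
For the identity morphism of $Y$ this reads $\Psi_Y\circ\DR_Y\cong\Id$. Since $\DR_Y$ is an equivalence, $\Psi_Y$ is quasi-inverse to it, and this holds for every $Y$. It remains to apply $\DR_Y$ to~\eqref{direct}.

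\smallskip
\emph{Part} (4). Write $E=E_X$, and let $\Omega_X[2n]\to J$ be an injective resolution. For an arbitrary $\Omega_X$-module $K$ put
$$T(K)=\cHom_{\Omega_X}(K,J\otimes E).$$
The outer action makes it a complex of sheaves of $\DD_X$-modules, not necessarily quasi-coherent. Let $U$ be an affine open set on which $E$ is free; such sets form a basis of the topology. By Lemma~\ref{inj}, on $U$ the module $J\otimes E$ is an injective resolution of $\Omega_X[2n]\otimes E\cong\DR_X(E[n])$. So formula~\eqref{hom_inj} gives
\begin{equation}\label{local}
H^i\Gamma(U,T(K))=\Hom_{\D^\co(\qc U)}\bigl(K_{|U},\DR_U(E_{|U}[n+i])\bigr).
\end{equation}
In particular, $T$ takes coacyclic modules to acyclic complexes. Thus it is a contravariant functor from $\D^\co(\qc X)$ to $\D(\DD_X)$. We evaluate it in two ways.

On coherent modules, Lemma~\ref{pull_out} gives $T\cong\Psi_X\circ\D_X$.

Next, represent $M$ by a bounded above complex with terms of the form $\DD_X\otimes V$, where $V$ is a vector bundle. Then $\D'_X(M)=\cHom_{\DD_X}(M,E[n])$. The DG-functor $\DR_X$, followed by the map $\DR_X(E[n])\to J\otimes E$, defines a morphism of complexes
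$$\alpha:\cHom_{\DD_X}(M,E[n])\to T(\DR_X(M)),$$
which commutes with the outer action by functoriality. On $U$ the complex $M$ is a bounded above complex of projective modules. Hence, by formula~\eqref{local}, $H^i\Gamma(U,\alpha)$ is the map
\begin{multline*}
\Hom_{\D(\Dmod U)}(M_{|U},E_{|U}[n+i])\to\\
\Hom_{\D^\co(\qc U)}\bigl(\DR_U(M_{|U}),\DR_U(E_{|U}[n+i])\bigr)
\end{multline*}
induced by $\DR_U$. It is bijective by Theorem~\ref{pos}, so $\alpha$ is a quasi-isomorphism.

By the same theorem, $\DR_X(M)$ is isomorphic to a coherent module. Therefore
$$\Psi_X\bigl(\D_X(\DR_X(M))\bigr)\cong T(\DR_X(M))\cong\D'_X(M),$$
and we finish by applying $\DR_X$.
\end{proof}

\begin{rem*}
The shift in the definition of $\otimes^D_{\Omega_X}$ is forced. Suppose $[s]$ is used in place of $[-n]$. For $M=M'=\OO_X$, the two sides of part (1) become $\Omega_X[2n+s]$ and $\Omega_X[n]$. Isomorphic objects of $\D^\co(\qc X)$ have the same cohomology sheaves, and the first nonzero cohomology sheaf of $\Omega_X$ is in degree zero. Hence $s=-n$. With the shift $[2n]$ printed in~\cite{R}, part (1) holds once its right hand side is shifted by $[3n]$. Parts (2)--(4) are exactly as stated there.
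\end{rem*}

\end{document}
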